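\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{condition}{Condition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\sw}{\mathrm{swap}}

\title{A Stacked Exchange Algorithm with Optimal Relaxation-Time Cost for Doubly Intractable Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Undirected graphical models, and many other statistical models, have likelihoods whose normalizing functions cannot be computed. The exchange algorithm targets their posteriors correctly, but it consumes a perfect sample from the model at every iteration. Substituting the output of an inner Markov chain introduces a bias governed by that chain's mixing time. Murray and Ghahramani conjectured that general undirected models admit no tractable scheme with the correct equilibrium. We propose an algorithm called \emph{stacked exchange}, which runs rejection sampling on stacks of persistent inner chains. It is reversible, has the correct equilibrium, takes at most one inner step per iteration, and needs no knowledge of a mixing time. Our main result bounds its asymptotic variance by that of the exchange algorithm with perfect samples, up to a factor of the order of the inner relaxation time, with constants free of the dimension. We show that no algorithm can improve this order in general. We also show that a bias of $\varepsilon$ can be guaranteed with order $\log(1/\varepsilon)$ stored replicas, however slowly they mix, and that no replica scheme can manage with fewer. For finite undirected models the algorithm has polynomial expected cost per iteration and converges from a cold start, which disproves the conjecture in the sense made precise below.
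\end{abstract}

\section{Introduction}

In spatial statistics, network analysis and graphical modeling, a likelihood is often known only up to a factor $Z(\theta)$ that depends on the parameter. The posterior is then called \emph{doubly intractable}, because a single Metropolis--Hastings ratio already involves the unknown function $Z$. What the analyst usually has is an \emph{inner chain}, such as a Gibbs sampler, that leaves the model invariant at any given $\theta$. A basic question is \emph{how many inner steps it takes to do correct posterior inference}. Murray and Ghahramani (2004) conjectured that, for general undirected models, no tractable Markov chain Monte Carlo (MCMC) scheme has the correct equilibrium over parameters. Murray, Ghahramani and MacKay (2006) maintained the conjecture, while introducing the exchange algorithm for models that allow perfect sampling. Twenty years later, a standard option for other models is still to run the inner chain for a fixed time and accept a bias that is hard to assess (Haran, Kang and Park, 2026).

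We answer this question with a procedure called \emph{stacked exchange}. We divide the parameter space into cells and attach to each cell stacks of inner chains that are never restarted. The auxiliary sample of the exchange algorithm is read from a stack by rejection sampling. When a move is accepted, this sample is handed back to a vacancy left by the previous move, which makes the procedure exactly reversible. The question is then what is lost by reusing dependent samples. We show that the loss in variance is at most a factor $2+16/(r\gamma)$, where $\gamma$ is the spectral gap of the inner chains and $r$ is a rejection-sampling efficiency that can be taken to be $1/2$. The dependence on $\gamma$ is optimal. Thus one relaxation time of the inner chain can stand in for one perfect sample.

We review existing approaches in Section 2. In Section 3 we present stacked exchange and prove its validity and efficiency, and in Section 4 we prove the matching lower bounds. In Section 5 we apply the results to undirected graphical models.

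\section{MCMC Approaches for Doubly Intractable Posteriors}

Let $\Theta$ and $\cX$ be standard Borel spaces with $\sigma$-finite measures $d\theta$ and $dx$. The model is $p_\theta(x)=h_\theta(x)/Z(\theta)$, where $h_\theta(x)>0$ is jointly measurable and $Z(\theta)=\int h_\theta(x)\,dx<\infty$. For data $y$ and a prior density $\nu>0$, the posterior is
\[
\pi(\theta)\propto \nu(\theta)h_\theta(y)/Z(\theta),
\]
which we assume to be proper. We fix a proposal density $q(\theta,\theta')>0$. We allow it to integrate to less than one, in which case the remaining mass represents proposals outside $\Theta$, which leave the state unchanged.

\subsection{Approaches Based on Perfect Sampling}

M{\o}ller et al.\ (2006) showed that an exact draw from the model can cancel the normalizing function. The exchange algorithm of Murray, Ghahramani and MacKay (2006) draws $\theta'\sim q(\theta,\cdot)$ and $X\sim p_{\theta'}$, and moves to $\theta'$ with probability $\alpha(\theta,\theta',X)$, where
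\[
\alpha(\theta,\theta',x)=1\wedge
\frac{\nu(\theta')h_{\theta'}(y)\,q(\theta',\theta)\,h_\theta(x)}
{\nu(\theta)h_{\theta}(y)\,q(\theta,\theta')\,h_{\theta'}(x)} .
\]
It is reversible with respect to $\pi$ because
\begin{equation}\label{eq:sym}
\pi(\theta)q(\theta,\theta')p_{\theta'}(x)\alpha(\theta,\theta',x)
\quad\text{is symmetric in }(\theta,\theta').
\end{equation}
We write $\bar\alpha(\theta,\theta')=\int\alpha(\theta,\theta',x)p_{\theta'}(x)\,dx$. Wang (2022) compares this chain with the ideal Metropolis--Hastings chain. The exact draw typically comes from coupling from the past (Propp and Wilson, 1996). On finite spaces it can also be built from a rapidly mixing chain, given a bound on its mixing time (G\"obel et al., 2024).

Murray, Ghahramani and MacKay (2006, Section 4) motivate their algorithm by imagining one replica of the data at every parameter value, with $y$ occupying the current value. They note that ordinary MCMC applies to this system when $\Theta$ is finite, and they use perfect sampling to handle infinite $\Theta$. Our vacancy comes from their picture.

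\subsection{Approaches That Avoid Perfect Sampling}

Liang (2010) and Caimo and Friel (2011) replace the exact draw by a finite inner run. The resulting bias can be bounded in terms of the convergence rate of the inner chain (Everitt, 2012; Alquier et al., 2016). The adaptive algorithms of Atchad\'e, Lartillot and Robert (2013) and Liang et al.\ (2016) are asymptotically correct. They use a growing history of auxiliary simulations at a collection of anchor parameters, and they are not time-homogeneous chains. Lyne et al.\ (2015) and Yang et al.\ (2022) use unbiased estimators that may be negative and then correct for the signs. Chen, Chakraborty and Bhadra (2025) build unbiased estimators from the independence model underlying a graphical model. We know of no bound for these methods that compares their variance with that of the exchange algorithm in terms of the inner spectral gap. See Park and Haran (2018) for a review.

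Two other ideas will be useful. Persistent inner chains are familiar from stochastic approximation (Younes, 1988; Tieleman, 2008). Augmenting a posterior with the rejected proposals of a rejection sampler is the method of Adams, Murray and MacKay (2009) and Rao, Lin and Dunson (2016), whose proposals can be sampled exactly.

\subsection{A Basis for Comparing Approaches}

The conjecture of Murray and Ghahramani (2004) is informal, and its weakest reading is uninteresting. Suppose that $\cX$ is finite and $h_\theta\le H$. Run Metropolis--Hastings for the density $\nu(\theta)h_\theta(y)$, but allow each move only with probability $h_\theta(U)/H$, for a uniform $U\in\cX$. This chain has cheap iterations and equilibrium $\pi$, yet it typically waits an exponentially long time between moves. We therefore ask for three things: a time-homogeneous chain with polynomial expected cost per iteration, convergence to $\pi$ from a cold start, and a variance comparable to that of the exchange algorithm whenever the inner chain mixes well.

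To compare variances, consider a reversible kernel $K$ with Dirichlet form $\cE(F)=\langle F,(I-K)F\rangle$. For a square-integrable $f$ with mean $\bar f$, let
\[
v(f)=\sup_{F}\{2\langle f-\bar f,F\rangle-\cE(F)\}=\int\frac{\mu_f(d\lambda)}{1-\lambda},
\]
where $\mu_f$ is the spectral measure of $f-\bar f$. Let $\hat f_n$ be the average of $f$ over $n$ iterations. Kipnis and Varadhan (1986) showed that, if the chain is stationary and ergodic and $v(f)<\infty$, then
\begin{equation}\label{eq:clt}
\sqrt n(\hat f_n-\bar f)\Rightarrow N(0,\sigma^2(f)),\qquad \sigma^2(f)=2v(f)-\Var(f).
\end{equation}
In stationarity we also have, for every $n$,
\begin{equation}\label{eq:finite}
E(\hat f_n-\bar f)^2\le 2v(f)/n .
\end{equation}
Indeed, $n^{-1}\sum_{s,t\le n}\lambda^{|s-t|}$ is at most $(1+\lambda)/(1-\lambda)$ for $0\le\lambda<1$ and at most $1$ for $-1\le\lambda\le0$. We attach the subscript ``ex'' to these quantities for the exchange algorithm, so that
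\[
\cE_\ex(\phi)=\frac12\iint\pi(\theta)q(\theta,\theta')\bar\alpha(\theta,\theta')\{\phi(\theta)-\phi(\theta')\}^2\,d\theta\,d\theta'.
\]

\section{Stacked Exchange}

\subsection{Envelopes and Stacks}

The algorithm relies on two conditions.

\begin{condition}\label{c1}
There is a countable partition of $\Theta$ into cells $\Theta_k$, $k\in\cK$, of positive measure, and there are functions $g_k$ with finite integrals $G_k$ and a constant $r>0$, such that for all $\theta\in\Theta_k$,
\[
a_\theta(x):=h_\theta(x)/g_k(x)\le1\quad\text{for all }x,\qquad r(\theta):=Z(\theta)/G_k\ge r .
\]
\end{condition}

We write $k(\theta)$ for the cell of $\theta$ and $\bar g_k=g_k/G_k$. The constants $G_k$ are never computed. Any exponential family satisfies this condition with $r=1/2$ on the interior of its natural parameter space. To see this, take the maximum of $h_\theta$ over the vertices of a small cube. It is an envelope on the cube by convexity, and its integral tends to $Z(\theta)$ as the cube shrinks to $\theta$. Section 5 gives a simpler choice for bounded statistics.

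\begin{condition}\label{c2}
For each $k$ there is a Markov kernel $P_k$ that is reversible with respect to $\bar g_k$ and nonnegative definite, with spectral gap at least $\gamma>0$.
\end{condition}

Nonnegative definiteness holds for random-scan Gibbs samplers and for lazy chains. The value of $\gamma$ enters the analysis but not the algorithm.

A \emph{bank} is an array $B=(B_{k,i})_{k\in\cK,\,i\ge1}$ of points of $\cX$. We call its entries \emph{slots}, and its row $k$ the \emph{stack} of cell $k$. To \emph{scan} $B$ for $\theta$, we read $B_{k(\theta),1},B_{k(\theta),2},\dots$ in order, accepting a value $x$ with probability $a_\theta(x)$, until the first acceptance. The scan returns the accepted index $N$ and the accepted value $X$. We let $B^\circ$ be the bank obtained by overwriting that slot with $y$.

Let $\Gamma$ be the law of a bank with independent slots $B_{k,i}\sim\bar g_k$. Let $\Gamma^{\theta,m}$ be the same product law with slot $(k(\theta),m)$ fixed at $y$, and define
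\[
\rho_\theta(m,dA)=r(\theta)\prod_{i<m}\{1-a_\theta(A_{k(\theta),i})\}\,\Gamma^{\theta,m}(dA).
\]
This is a probability distribution under which $m$ is geometric with parameter $r(\theta)$.

\begin{lem}[Scanning an equilibrated bank]\label{lem:scan}
If $B\sim\Gamma$ is scanned for $\theta$, then $X\sim p_\theta$ and $(N,B^\circ)\sim\rho_\theta$, independently.
\end{lem}

\begin{proof}
With $k=k(\theta)$, the probability of $\{N=m,\,X\in dx,\,B^\circ\in dA\}$ is
\[
a_\theta(x)\bar g_k(x)\,dx\ \prod_{i<m}\{1-a_\theta(A_{k,i})\}\,\Gamma^{\theta,m}(dA),
\]
and $a_\theta\bar g_k=r(\theta)p_\theta$.
\end{proof}

\subsection{The Stacked Exchange Algorithm}

The state is $S=(\theta,m,A,B)$, where $A$ and $B$ are banks and $A_{k(\theta),m}=y$. We refer to this slot as the \emph{vacancy}. Let $\omega_i=(r/2)(1-r/2)^{i-1}$ for $i\ge1$. One iteration draws $\theta'\sim q(\theta,\cdot)$, sets $k'=k(\theta')$, and performs one of the following two moves, each with probability $1/2$.

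\begin{description}
\item[Refresh.] Draw an index $i$ with probability $\omega_i$, and update $B_{k',i}$ by one step of $P_{k'}$.
\item[Swap.] Scan $B$ for $\theta'$, obtaining $(N,X)$. With probability $\alpha(\theta,\theta',X)$, write $X$ into the vacancy of $A$, write $y$ into $B_{k',N}$, replace $(\theta,m)$ by $(\theta',N)$, and interchange the names of the two banks. Otherwise leave the state unchanged.
\end{description}

We denote the kernel by $K=(K_\rf+K_\sw)/2$ and its Dirichlet form by $\cE=(\cE_\rf+\cE_\sw)/2$. An iteration takes at most one inner step, and in equilibrium a scan reads at most $1/r$ slots on average. A slot need only be created when it is first used, so the stored state is finite at all times.

\subsection{Justification of Stacked Exchange}

The target of the chain is
\[
\Pi(dS)=\pi(\theta)\,d\theta\;\rho_\theta(m,dA)\;\Gamma(dB),
\]
whose $\theta$-marginal is exactly $\pi$. From now on $f$ is a function of $\theta$ alone.

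\begin{thm}[Validity of stacked exchange]\label{thm:valid}
Under Conditions \ref{c1} and \ref{c2}, $K$ is reversible with respect to $\Pi$ and ergodic. If the law of $S_0$ is absolutely continuous with respect to $\Pi$, then the law of $\theta_t$ converges to $\pi$ in total variation, $\hat f_n\to\bar f$ almost surely for every $f\in L^1(\pi)$, and \eqref{eq:clt} holds for every $f\in L^2(\pi)$ with $v(f)<\infty$.
\end{thm}

\begin{proof}
Given $\theta$, a refresh is a mixture of updates of single slots of $B$, with weights that depend only on $\theta$. Each update is reversible and nonnegative definite for $\Gamma$. Hence $K_\rf$ has both properties for $\Pi$.

Let $Q$ be the measure describing accepted swaps from $S\sim\Pi$. By Lemma \ref{lem:scan}, in the coordinates $(\theta,m,A)$, $(\theta',m',A')=(\theta',N,B^\circ)$ and $x=X$, it equals
\begin{equation}\label{eq:Q}
\pi(\theta)q(\theta,\theta')p_{\theta'}(x)\alpha(\theta,\theta',x)\,d\theta\,d\theta'\,dx\;
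\rho_\theta(m,dA)\,\rho_{\theta'}(m',dA').
\end{equation}
Write $A^x$ for $A$ with its vacancy filled by $x$. The states before and after the swap are
\[
S=(\theta,m,A,(A')^x),\qquad S'=(\theta',m',A',A^x).
\]
Interchanging primed and unprimed coordinates interchanges $S$ and $S'$, and it preserves \eqref{eq:Q} by \eqref{eq:sym}. Therefore $K_\sw$ is reversible, and $\cE_\sw(F)=\frac12\int\{F(S)-F(S')\}^2dQ$.

Now suppose that $\cE(F)=0$. Every cell is proposed with positive probability, so by Condition \ref{c2} $F$ is almost surely unchanged when any one slot of $B$ is integrated out. Since the slots are independent, $F$ depends only on $(\theta,m,A)$. Then $\cE_\sw(F)=0$ gives $F(\theta,m,A)=F(\theta',m',A')$ almost everywhere under $Q$. By \eqref{eq:Q}, the marginal of $Q$ on this pair is equivalent to the product of two copies of the law of $(\theta,m,A)$. Hence $F$ is constant, and $K$ is ergodic.

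The spectrum of $K$ lies in $[-1/2,1]$. By the spectral theorem, $K^tw\to1$ in $L^2(\Pi)$ for every square-integrable density $w$. By approximation the same holds in $L^1(\Pi)$ for every density, which is the convergence in total variation. The strong law follows from the ergodic theorem and absolute continuity. Finally, the trajectory after time $t$ is arbitrarily close in total variation to a stationary one when $t$ is large, so \eqref{eq:clt} carries over.
\end{proof}

\subsection{Efficiency Relative to Perfect Sampling}

Consecutive scans of a stack see nearly the same values, and deep slots are refreshed very rarely. The next theorem shows that neither fact is costly. We use the variational comparison of Dirichlet forms, as Caracciolo, Pelissetto and Sokal (1990) and Andrieu and Vihola (2015) do in other settings.

\begin{thm}[Relaxation-time cost of stacked exchange]\label{thm:main}
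Under Conditions \ref{c1} and \ref{c2}, let $M=2+16/(r\gamma)$. For every $f\in L^2(\pi)$ we have $v(f)\le M\,v_\ex(f)$. Equivalently,
\[
\sigma^2(f)+\Var_\pi(f)\le M\{\sigma^2_\ex(f)+\Var_\pi(f)\}.
\]
\end{thm}

\begin{proof}
For $F\in L^2(\Pi)$, let $\bar F(\theta)=E(F\mid\theta)$. It suffices to prove
\begin{equation}\label{eq:compare}
\cE_\ex(\bar F)\le M\,\cE(F).
\end{equation}
Indeed, we then have $2\langle f-\bar f,F\rangle-\cE(F)\le2\langle f-\bar f,\bar F\rangle-\cE_\ex(\bar F)/M\le Mv_\ex(f)$.

Fix $\theta$ and $\theta'$, and take expectations under $\Pi(\cdot\mid\theta)$. The values $x_i=B_{k',i}$ are independent with density $\bar g_{k'}$, and they are independent of the rest of the state. Write
\[
a_i=a_{\theta'}(x_i),\qquad \alpha_i=\alpha(\theta,\theta',x_i),\qquad R_i=\prod_{j\le i}(1-a_j),\qquad r'=r(\theta').
\]
Given the state, a swap is accepted with probability $\hat\alpha=\sum_iR_{i-1}a_i\alpha_i$, and $E\hat\alpha=\bar\alpha$ by Lemma \ref{lem:scan}. The unread part of an equilibrated stack is again equilibrated, so
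\[
E(\hat\alpha\mid x_1,\dots,x_i)=\sum_{j\le i}R_{j-1}a_j\alpha_j+R_i\bar\alpha .
\]
The increments of this bounded martingale are $\Delta_i=R_{i-1}a_i(\alpha_i-\bar\alpha)$. Since $R_{i-1}$, $a_i$ and $\alpha_i$ lie in $[0,1]$,
\begin{equation}\label{eq:delta}
E\Delta_i^2\le E(R_{i-1})\,E\{a_i(\alpha_i-\bar\alpha)^2\}
=(1-r')^{i-1}r'\,\Var_{p_{\theta'}}(\alpha)\le r'(1-r')^{i-1}\bar\alpha .
\end{equation}

Let $E_i$ denote integration over $x_i$ alone, and let $D_i=E(F-E_iF)^2$. Because $E_i\Delta_i=0$, we have $\Cov(F,\hat\alpha)=\sum_iE\{(F-E_iF)\Delta_i\}$. The Cauchy--Schwarz inequality and \eqref{eq:delta} give
\[
\Cov(F,\hat\alpha)^2\le\bar\alpha\Big(\sum_i\omega_iD_i\Big)\sum_i\frac{r'(1-r')^{i-1}}{\omega_i}.
\]
The last sum equals $(2/r)(1-r/2)\,r'/(r'-r/2)$, which is at most $4/r$ because $r'\ge r$. By Condition \ref{c2}, $\gamma D_i$ is at most the Dirichlet form of $F$ for one step of $P_{k'}$ in slot $i$. Averaging these forms with the weights $\pi(\theta)q(\theta,\theta')\omega_i$ gives exactly $\cE_\rf(F)$. Therefore
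\begin{equation}\label{eq:cov}
\iint\pi(\theta)q(\theta,\theta')\frac{\Cov(F,\hat\alpha)^2}{\bar\alpha}\,d\theta\,d\theta'\le\frac4{r\gamma}\,\cE_\rf(F).
\end{equation}

Let $\|\cdot\|$ be the $L^2$ norm for the symmetric measure $\pi q\bar\alpha\,d\theta\,d\theta'$, which is the $(\theta,\theta')$-marginal of $Q$. Let $\psi(\theta,\theta')$ be the conditional mean of $F(S)$ given $(\theta,\theta')$ under $Q$. Then
\[
\psi(\theta,\theta')=E(F\hat\alpha)/\bar\alpha=\bar F(\theta)+\Cov(F,\hat\alpha)/\bar\alpha ,
\]
so the left side of \eqref{eq:cov} is $\|\psi(\theta,\theta')-\bar F(\theta)\|^2$. By the symmetry of $Q$, the conditional mean of $F(S')$ is $\psi(\theta',\theta)$. Jensen's inequality then gives $\|\psi(\theta,\theta')-\psi(\theta',\theta)\|^2\le2\cE_\sw(F)$. The triangle inequality now yields
\[
\sqrt{2\cE_\ex(\bar F)}=\|\bar F(\theta)-\bar F(\theta')\|\le\sqrt{2\cE_\sw(F)}+2\sqrt{4\cE_\rf(F)/(r\gamma)} .
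\]
Hence $\cE_\ex(\bar F)\le\{1+8/(r\gamma)\}\{\cE_\sw(F)+\cE_\rf(F)\}$, which is \eqref{eq:compare}.
\end{proof}

The factor $M$ does not involve the dimension of $\theta$, the size of $\cX$, the number of cells, or the acceptance rate of the exchange algorithm.

\subsection{Starting the Chain}

An infinite bank filled with arbitrary values is usually singular with respect to $\Gamma$, so the initial state needs some care. One option is to give each slot a burn-in when it is created, with longer runs for later slots.

\begin{thm}[Start with burn-in]\label{thm:burn}
Assume Conditions \ref{c1} and \ref{c2}. Initialize all slots independently, from densities whose total variation distances to the corresponding $\bar g_k$ have sum $\varepsilon<\infty$. Independently draw $\theta_0$ from a density, scan $A$ for $\theta_0$, and make the accepted slot the vacancy. Then the conclusions of Theorem \ref{thm:valid} hold. If the density of $\theta_0$ is at most $W\pi$, then for all $n$ and $\delta>0$,
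\[
P(|\hat f_n-\bar f|>\delta)\le\varepsilon+\frac{2WM\,v_\ex(f)}{n\delta^2}.
\]
\end{thm}

\begin{proof}
Replacing all but finitely many initial densities by $\bar g_k$ gives a law that is absolutely continuous with respect to $\Gamma\otimes\Gamma$, at an arbitrarily small cost in total variation. So the initial banks are themselves absolutely continuous, and they are within $\varepsilon$ of $\Gamma\otimes\Gamma$. If they had law $\Gamma\otimes\Gamma$, then by Lemma \ref{lem:scan} the density of $S_0$ with respect to $\Pi$ would be the density of $\theta_0$ divided by $\pi$. Absolute continuity and total variation bounds are preserved when the same Markov kernel is applied to both laws. The claims now follow from Theorems \ref{thm:valid} and \ref{thm:main}, inequality \eqref{eq:finite}, and Chebyshev's inequality.
\end{proof}

On finite spaces no burn-in is needed for the limit theorems.

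\begin{thm}[Cold start]\label{thm:cold}
Assume Conditions \ref{c1} and \ref{c2}. Suppose also that $\cX$ and $\cK$ are finite, that $dx$ is counting measure, and that $a_\theta(x)\ge r$ for all $\theta$ and $x$. Draw $\theta_0$ from any density, place the vacancy at $m=1$, and fill the other slots with arbitrary fixed values. Then the conclusions of Theorem \ref{thm:valid} hold.
\end{thm}

\begin{proof}
Fix $L\ge1$. Start a second chain from the same state, except that its slots of depth $i>L$ are drawn independently from $\bar g_k$. Its initial law is absolutely continuous with respect to $\Pi$.

Run both chains with the same proposals, coins, refresh indices and acceptance uniforms. Call a slot \emph{discordant} if its values in the two chains differ, keeping track of slots when the banks are renamed. Refresh the two values together if they agree, and independently otherwise. The two trajectories of $(\theta,m)$ coincide until a scan reads a discordant slot. At that time we say that the coupling fails.

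Each $P_k$ is irreducible and aperiodic on a finite set. Hence there is a finite bound $\tau_0$ on the expected number of steps before two independent copies meet, valid for all cells and starting points. Fix a slot of depth $i>L$. Let $V$ count the iterations, up to any failure, that begin with this slot discordant and in bank $B$, and in which its cell is proposed. In each such iteration the slot is refreshed with probability $\omega_i/2$, so $\omega_iE(V)/2\le\tau_0$. In each it is read with conditional probability at most $(1-r)^{i-1}/2$. The probability that this slot causes a failure is therefore at most $\tau_0(1-r)^{i-1}/\omega_i$.

It follows that the two $\theta$-trajectories agree for all time, except on an event of probability at most
\[
\frac{4|\cK|\tau_0}{r}\sum_{i>L}\Big(\frac{1-r}{1-r/2}\Big)^{i-1}.
\]
This tends to zero as $L\to\infty$, so each conclusion of Theorem \ref{thm:valid} transfers to the first chain.
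\end{proof}

\section{Lower Bounds on Time and Memory}

Both lower bounds hold already in a two-state model. Let $\cX=\{0,1\}$ and $\Theta=[0,1]$, with a uniform prior and $y=0$, and let $h_\theta(x)=w(x)e^{\theta x}$. We can think of $x$ as the phase of a large system and of $w$ as the unknown masses of the two phases. For $w=(w(0),w(1))=(s,1)$ the posterior is
\[
\pi_s(\theta)=c(s)/(s+e^\theta),\qquad c(s)\ge2\ \text{ for } s\ge1 .
\]
Stacked exchange applies with a single cell, $g(x)=w(x)e^x$, $r=1/e$ and $q\equiv1$. Neither $a_\theta$ nor $\alpha$ depends on $w$.

\subsection{The Number of Inner Steps}

Suppose that an algorithm can learn about $s$ only by calling the inner kernels $(1-\gamma)\delta_x+\gamma p_\theta$, at points $(\theta,x)$ of its choice. These kernels have spectral gap $\gamma$. Let $b(s)$ be the mean of $\pi_s$.

\begin{thm}[Necessity of the relaxation time]\label{thm:time}
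There is an absolute constant $c_0>0$ such that, for $n\ge1/\gamma$, every estimator of $b(s)$ that uses at most $n$ calls has mean squared error at least $c_0/(\gamma n)$ for some $s\in[1,2]$.
\end{thm}

\begin{proof}
We use Le Cam's two-point method with $s=1$ and $s=1+\delta$, where $\delta=1/(2\sqrt{\gamma n})$. The two values of $p_\theta(1)$ lie in $[1/3,3/4]$ and differ by at most $\delta/4$. Their Kullback--Leibler divergence is at most their $\chi^2$ divergence, which is at most $\delta^2/3$. By convexity, the divergence for one call is at most $\gamma\delta^2/3$. By the chain rule, the divergence for the whole run is at most $1/12$, and so its total variation distance is below $1/2$. One of the two mean squared errors is therefore at least $\{b(1+\delta)-b(1)\}^2/16$. Finally, $b'(s)=\Cov_{\pi_s}\{\theta,-1/(s+e^\theta)\}$ is continuous and positive, so it is bounded away from zero on $[1,2]$.
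\end{proof}

In this model $\alpha\ge1/e$ and $\pi_s\le2$, so the exchange algorithm has spectral gap at least $1/(2e)$. With perfect samples its mean squared error is $O(1/n)$. Theorem \ref{thm:main} gives $O(1/(\gamma n))$ for stationary stacked exchange, and Theorem \ref{thm:cold} gives the same order for its limiting variance from a cold start. The factor $1/\gamma$ is thus optimal among all algorithms with this access to the model, whether or not they are Markov chains.

\subsection{The Number of Replicas}

Suppose that we keep only the first $L$ slots of each stack, reject a swap whose scan exhausts them, and ignore refreshes of deeper slots. This restricts $K$ to $\{m\le L\}$. The truncated chain is therefore reversible, with $\theta$-marginal proportional to
\[
\pi(\theta)\big[1-\{1-r(\theta)\}^L\big].
\]
Its equilibrium bias in total variation is at most $\Pi(m>L)\le(1-r)^L$. This bound is known in advance and does not depend on how well the inner chains mix. It uses $2|\cK|L-1$ replicas.

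To see that this cannot be improved in order, call an extended target for $(\theta,u,x_1,\dots,x_\ell)$ a \emph{replica scheme} if its density is proportional to
\[
\kappa(\theta,u,x_1,\dots,x_\ell)\,w(x_1)\cdots w(x_\ell),
\]
where $\kappa\ge0$ and the reference measure do not depend on $w$. Here $u$ is any further auxiliary variable, and the number $\ell$ may be part of the state. The truncated target above is of this form, because the constants $G_k$ combine into a factor that is the same for all states. So is the finite replica system of Murray, Ghahramani and MacKay (2006).

\begin{thm}[Necessity of logarithmically many replicas]\label{thm:memory}
In the two-state model, every replica scheme with $\ell\le\ell_0$ has a $\theta$-marginal at total variation distance at least $10^{-4(\ell_0+2)}$ from $\pi_s$ for some $s\in[1,2]$. No replica scheme with $\ell$ almost surely finite has the correct $\theta$-marginal for all $w$.
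\end{thm}

\begin{proof}
Let $\tilde\pi_s$ be the marginal of the scheme, and suppose that it is within $\varepsilon$ of $\pi_s$ for all $s\in[1,2]$. Put $J=\ell_0+2$ and $s_l=1+l/J$ for $l=1,\dots,J$. By averaging over the interval $[(j-1)/J,(j-\frac12)/J]$, we find a point $\theta_j$ in it with
\[
\sum_l|\tilde\pi_{s_l}(\theta_j)-\pi_{s_l}(\theta_j)|\le4J^2\varepsilon .
\]
Let $\tilde C=\{\tilde\pi_{s_l}(\theta_j)\}_{j,l}$ and $C=\{\pi_{s_l}(\theta_j)\}_{j,l}$. Up to a factor depending only on $s$, $\tilde\pi_s(\theta_j)$ is a polynomial in $s$ of degree at most $\ell_0$. Hence $\tilde C$ is singular. In the maximum row sum norm this implies
\[
1\le\|C^{-1}\|\,\|\tilde C-C\|\le4J^2\varepsilon\,\|C^{-1}\| .
\]
With $z_j=e^{\theta_j}$, the formula for the inverse of a Cauchy matrix gives
\[
|(C^{-1})_{lj}|=\frac{\prod_i(z_j+s_i)(z_i+s_l)}
{c(s_l)\,(z_j+s_l)\prod_{i\ne j}|z_j-z_i|\prod_{i\ne l}|s_l-s_i|}.
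\]
We have $z_j+s_l<5$, $|z_j-z_i|\ge|i-j|/(2J)$ and $|s_l-s_i|=|i-l|/J$. Also $(j-1)!\,(J-j)!\ge(J-1)!/2^{J-1}\ge\{J/(2e)\}^{J-1}$. Each entry is therefore at most $5^{2J-1}(4e)^{J-1}(2e)^{J-1}\le(200e^2)^J$. Since $4J^3\le6^J$ and $1200e^2<10^4$, we obtain $\varepsilon\ge10^{-4J}$.

For the second claim, let $w=(s,t)$. The unnormalized marginal $F_\theta(s,t)$ is a power series with nonnegative coefficients. If the scheme is exact, then for almost all $\theta$ the product $(s+te^\theta)F_\theta(s,t)$ takes a finite positive value, not depending on $\theta$, at every positive rational $(s,t)$. These products are thus one and the same nonzero entire function. Its homogeneous part of lowest degree is divisible by infinitely many nonproportional linear forms $s+te^\theta$, which is impossible.
\end{proof}

Order $\log(1/\varepsilon)$ replicas are therefore necessary and sufficient for bias $\varepsilon$ in this model. Within the class of replica schemes, exactness requires the infinite stacks that we have used.

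\section{Posterior Sampling for Undirected Graphical Models}

\subsection{Description of the Models}

Let $\cX$ be a finite product set and $h_\theta(x)=\exp\{\theta^\top T(x)\}$, where $T$ has $d$ coordinates bounded by $T_0$ in absolute value. Let $\Theta$ be a cube of side $D$ in $\mathbb R^d$. This covers Ising and Potts models, discrete Markov random fields on arbitrary graphs, and exponential random graph models. As usual, we take $T$, the prior, the proposal and one Gibbs update to be computable in polynomial time.

Divide $\Theta$ into $|\cK|=\lceil2dT_0D\rceil^d$ equal cubes with centers $\theta_k$, and let $g_k=\frac43h_{\theta_k}$. On cell $k$ we have $|(\theta-\theta_k)^\top T(x)|\le1/4$, so $1/2\le a_\theta(x)\le1$. Condition \ref{c1} holds with $r=1/2$. For $P_k$ we take the ordinary random-scan Gibbs sampler at $\theta_k$. It satisfies Condition \ref{c2}, with $\gamma>0$ equal to the smallest of the spectral gaps.

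\subsection{Guarantees for Stacked Exchange}

\begin{cor}[Tractable MCMC with the correct equilibrium]\label{cor}
For every such model the following hold.
\begin{enumerate}
\item[(a)] Draw $\theta_0$ from any density, set $m=1$, and fill all slots with $y$. Each iteration takes at most one Gibbs update and, on average, at most two evaluations of $T$. The law of $\theta_t$ converges to $\pi$. Whenever $v_\ex(f)<\infty$, the central limit theorem holds with
\[
\sigma^2(f)+\Var_\pi(f)\le(2+32/\gamma)\{\sigma^2_\ex(f)+\Var_\pi(f)\}.
\]
\item[(b)] Fix an integer $\tau\ge1$ and $0<\varepsilon<1$. Start instead as in Theorem \ref{thm:burn}, creating each slot of depth $i$ by running $\tau\lceil i+\log_2(2|\cK|/\varepsilon)\rceil$ Gibbs updates from $y$. Each iteration takes an expected $O\{\tau\log(2|\cK|/\varepsilon)\}$ updates, and the limit theorems in (a) hold for every $\tau$. If $\tau$ bounds the mixing times of the $P_k$, then the finite-sample bound of Theorem \ref{thm:burn} also holds with this $\varepsilon$.
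\end{enumerate}
\end{cor}

\begin{proof}
A scan reaches depth $i$ with probability at most $2^{1-i}$, and the refresh index has mean $4$. This gives the costs. The rest of (a) follows from Theorems \ref{thm:main} and \ref{thm:cold}. In (b), the total variation errors of the slots decay geometrically in $i$ for every $\tau$, so Theorem \ref{thm:burn} applies. If $\tau$ bounds the times needed to reach distance $1/4$, then $j\tau$ updates reach distance $2^{-j}$ (Levin and Peres, 2017, Section 4.5). The errors over both banks then sum to at most $\varepsilon$.
\end{proof}

\subsection{Discussion}

Part (a) meets the three requirements of Section 2.3 for all of these models, and in this sense the conjecture of Murray and Ghahramani (2004) is false. Part (b) shows that the exponential number of cells does not force an exponential burn-in, since only $\log|\cK|$ enters the cost per iteration. A correct guess of the mixing time gives a finite-sample guarantee. An incorrect guess loses that guarantee but leaves no asymptotic bias.

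Each slot is initialized only once. In $n$ iterations, a slot deeper than $L$ is used with probability at most $n(3/4)^L$. For a fixed model, both the memory and the total cost of initialization therefore grow only polylogarithmically in $n$, with high probability. When $d$ is large and the run is short, however, most proposals fall in new cells. The cost of (b) per iteration is then comparable to that of an approximate exchange algorithm with a long inner run.

\section{Conclusions}

We presented an exchange algorithm in which perfect samples are replaced by rejection sampling from stacks of persistent chains. It has the correct equilibrium, and its variance exceeds that of the exchange algorithm by at most a factor of the order of the inner relaxation time. Our lower bounds show that this factor is unavoidable for algorithms that access the unknown part of the model through inner chains. They also show that the logarithmic memory of the truncated algorithm is optimal in its dependence on the bias among replica schemes.

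These results do not make every posterior easy to sample. The guarantees deteriorate when the inner chain or the exchange algorithm mixes slowly. Some deterioration is to be expected, since recovering the parameters of general graphical models from their sufficient statistics is computationally hard (Bresler, Gamarnik and Shah, 2014; Montanari, 2015). The method also needs local envelopes, and its asymptotic regime can be distant when the posterior spreads over many cells. We have not studied it numerically, and the choice of cells that best balances memory against rejection remains to be explored.

\end{document}
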